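# A short proof of the chi-squared theorem for the generalized rescaled Pólya urn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aletti and Crimaldi proved that the colour frequencies of their generalized rescaled Pólya urn converge almost surely, and that the rescaled Pearson statistic converges in law to a multiple of a chi-squared variable. Their proof treats five parameter regimes and relies on several theorems from stochastic approximation. We give one elementary proof, about two pages long, for all regimes. The centred counts are written exactly as a weighted martingale sum plus an initial term, and the weights are estimated by telescoping. The proof also covers one further regime and shows that the predictive means converge almost surely throughout.

## 1. The theorem

Fix $k\ge2$, vectors $b,B_0\in[0,\infty)^k$ with $|b|:=\sum_i b_i>0$, and numbers $\alpha_n>0$, $\beta_n\ge0$. At time $n$ the urn has composition $b+B_n$ and total mass $r_n$, which is deterministic. The next draw $\xi_{n+1}$ is a coordinate vector of $\mathbb R^k$. With $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$, the rules are
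$$
E[\xi_{n+1}\mid\mathcal F_n]=\psi_n:=\frac{b+B_n}{r_n},\qquad B_{n+1}=\beta_nB_n+\alpha_{n+1}\xi_{n+1}.
$$
The vectors $\psi_n$ are the *predictive means*. Put
$$
p=\frac b{|b|},\qquad \epsilon_n=\frac{(1-\beta_n)|b|}{r_{n+1}},\qquad \delta_n=\frac{\alpha_{n+1}}{r_{n+1}}.
$$
The update reads $r_{n+1}\psi_{n+1}=\beta_nr_n\psi_n+(1-\beta_n)|b|\,p+\alpha_{n+1}\xi_{n+1}$. All four vectors here have coordinate sum $1$, so
$$
\psi_{n+1}=(1-\epsilon_n-\delta_n)\psi_n+\epsilon_np+\delta_n\xi_{n+1}. \tag{1}
$$

Let $O_i$ count the draws of colour $i$ among the first $N$. Write
$$
S_N=\sum_{n=1}^N(\xi_n-p)=(O_i-Np_i)_{i\le k},\qquad \Gamma(q)=\operatorname{diag}(q)-qq^{\top}.
$$

**Theorem.** *Let $0<\epsilon\le1$, $\epsilon/2<\delta\le\epsilon$ and $c>0$. Suppose that $\epsilon_n=(n+1)^{-\epsilon}$ for all large $n$, and that $\delta_n\sim c(n+1)^{-\delta}$. Put $\gamma=\epsilon-\delta$, and define $\lambda$ by the following table.*

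| | $\epsilon<1$ | $\epsilon=1$ |
|---|---|---|
| $\delta=\epsilon$ | $(1+c)^2$ | $(1+c)^2+c^2$ |
| $\delta<\epsilon$ | $c^2/(1+2\gamma)$ | $2c^2/(1+2\gamma)^3$ |

*Then, as $N\to\infty$:*

*(i) $\psi_N\to p$ and $O_i/N\to p_i$ almost surely.*

*(ii) $N^{-1/2-\gamma}S_N\xrightarrow{d}\mathcal N(0,\lambda\Gamma(p))$.*

*(iii) If every $p_i>0$, then*
$$
\frac1{N^{2\gamma}}\sum_{i=1}^k\frac{(O_i-Np_i)^2}{Np_i}\xrightarrow{d}\lambda\,\chi^2(k-1).
$$

This contains the main theorem of Aletti and Crimaldi [1, Theorem 4.1]. Their case (a) is covered by the top row, their case (b) is the lower left entry, and their exponent $e$ equals $1/2-\gamma$.

In [1] the equality $\epsilon_n=(n+1)^{-\epsilon}$ is stated without the words "for all large $n$". The weaker hypothesis is the one needed, because $1-\epsilon_0-\delta_0=\beta_0r_0/r_1\ge0$ rules out $\epsilon_0=1$. Our proof applies to any sequence of draws whose predictive means satisfy (1), so it covers either reading.

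## 2. Previous work and what is new

The only earlier proof of the whole theorem of [1] that I know is the original one (Sections 7, 8, S1 and S4–S6 there). It splits into five regimes.

| Regime | Main tools in [1] |
|---|---|
| (a), $\epsilon\le\frac12$ | A Kushner–Yin convergence theorem [6] with its rate-of-change condition; a generalized Kronecker lemma; the martingale central limit theorem (CLT) |
| (a), $\frac12<\epsilon<1$ | A second Kushner–Yin theorem; the two-time-scale CLT of Mokkadem and Pelletier [7] |
| (a), $\epsilon=1$ | That second theorem; a stochastic approximation CLT [8]; a block Lyapunov equation |
| (b), $\delta>\frac12$ | An $L^2$ rate for $\psi_n-p$; Abel summation with a random remainder; almost-supermartingale convergence; the martingale CLT |
| (b), $\delta\le\frac12$ | The same rate, remainder and CLT, with separate arguments that avoid almost sure convergence of $\psi_n$ |

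The closest general result I know is Dereich's CLT for averaged linear recursions with varying noise level [3, Theorem 2.1]. In our setting it concerns the averages of $\psi_n$, holds on the event $\{\psi_n\to p\}$, and excludes $\epsilon=1$.

**What is new** is a single short proof of all the cases.

- It uses no stochastic approximation theorem and no martingale CLT. Its tools are the Azuma–Hoeffding inequality, the Borel–Cantelli lemma, dominated convergence and Lévy's continuity theorem.
- The thresholds $\epsilon=\frac12$ and $\delta=\frac12$ never appear, and there is no remainder series to estimate. The only case distinction is between $\epsilon<1$ and $\epsilon=1$ in one deterministic sum, where the answer itself changes.
- All values of $\lambda$ come from one integral.

Two conclusions go beyond [1] at no extra cost. One is the lower right entry of the table for $\lambda$. The other is the almost sure convergence of $\psi_n$ in case (b) with $\delta\le\frac12$, which [1, Sections 3 and 7] leaves unresolved.

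The underlying devices are classical. Writing an averaged linear recursion as a weighted martingale sum is the method of Polyak and Juditsky [9], also used in [3]. Hu and Xue [5] use such a sum, with a limiting weight profile, for an elephant random walk. Exponential bounds are a standard way to handle steps that are not square summable [6, Chapter 5]. Step 3 below is the classical characteristic-function argument for martingales.

## 3. Proof

Throughout, $C$ denotes a finite deterministic constant that does not depend on the time indices and may change from line to line.

### The exact solution

Put $\theta_n=\psi_n-p$, $D_n=\xi_n-\psi_{n-1}$ and $d_n=\delta_{n-1}\sim cn^{-\delta}$. The coordinates of $\theta_n$ and $D_n$ lie in $[-1,1]$. Given $\mathcal F_{n-1}$, the vector $D_n$ has mean $0$ and covariance $\Gamma(\psi_{n-1})$. By (1), we can fix $m\ge1$ such that
$$
\theta_n=(1-n^{-\epsilon})\theta_{n-1}+d_nD_n\qquad(n>m).
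$$
Define
$$
P_{n,j}=\prod_{l=n+1}^j(1-l^{-\epsilon}),\qquad h_{n,N}=\sum_{j=n}^{N-1}P_{n,j},
$$
with $P_{n,n}=1$ and $h_{N,N}=0$. Iterating the recursion gives
$$
\theta_j=P_{m,j}\theta_m+\sum_{n=m+1}^jd_nP_{n,j}D_n\qquad(j\ge m). \tag{2}
$$
Summing $\xi_{j+1}-p=\theta_j+D_{j+1}$ over $m\le j<N$ then gives
$$
S_N=S_m+h_{m,N}\theta_m+\sum_{n=m+1}^N(1+d_nh_{n,N})D_n. \tag{3}
$$

### Step 1. Almost sure convergence

Let $\kappa=2\delta-\epsilon\in(0,1]$. Since $\epsilon\le1$,
$$
0\le P_{n,j}\le\prod_{l=n+1}^j\Big(1-\frac1l\Big)=\frac nj\le\Big(\frac nj\Big)^{\kappa}.
$$
Thus $n^{-\kappa}P_{n,j}\le j^{-\kappa}$. Also $n^{-\epsilon}P_{n,j}=P_{n,j}-P_{n-1,j}$, whose sum over $m<n\le j$ is at most $1$. Hence
$$
\sum_{n=m+1}^j(d_nP_{n,j})^2\le C\sum_{n=m+1}^j\big(n^{-\kappa}P_{n,j}\big)\big(n^{-\epsilon}P_{n,j}\big)\le Cj^{-\kappa}.
$$

The Azuma–Hoeffding inequality [2, 4] states that, for real martingale differences with $|X_n|\le1$, constants $u_n$ and $s>0$,
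$$
\Pr\Big(\Big|\sum_nu_nX_n\Big|\ge s\Big)\le2\exp\Big(-\frac{s^2}{2\sum_nu_n^2}\Big).
$$
So each coordinate of the sum in (2) has modulus at least $s$ with probability at most $2\exp(-s^2j^\kappa/C)$. This is summable in $j$, and $P_{m,j}\le m/j\to0$. By Borel–Cantelli, $\theta_j\to0$ almost surely.

The same argument with $u_n=1/N$ gives $N^{-1}\sum_{n\le N}D_n\to0$ almost surely. Therefore
$$
\frac{S_N}N=\frac1N\sum_{n=1}^N(\theta_{n-1}+D_n)\to0\quad\text{almost surely.}
$$
This proves (i). By bounded convergence we also have $E\|\theta_n\|\to0$.

### Step 2. The weights

Let $L(x)=1$ if $\epsilon<1$, and $L(x)=\log(1/x)$ if $\epsilon=1$. We claim that
$$
\begin{aligned}
n^{-\epsilon}h_{n,N}&\le C\big(1+\log(N/n)\big)&&\text{for }1\le n\le N,\\
n^{-\epsilon}h_{n,N}&\to L(x)&&\text{if }N\to\infty\text{ and }n/N\to x\in(0,1).
\end{aligned}\tag{4}
$$

If $\epsilon=1$, then $n^{-1}h_{n,N}=\sum_{j=n}^{N-1}1/j$. This is within $1/n$ of $\log(N/n)$, which gives (4).

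If $\epsilon<1$, the definition of $P_{n,j}$ gives
$$
j^\epsilon P_{n,j}-(j+1)^\epsilon P_{n,j+1}=\big[1+j^\epsilon-(j+1)^\epsilon\big]P_{n,j}.
$$
For $j\ge n$ the bracket lies between $1-\epsilon n^{\epsilon-1}$ and $1$. Summing over $n\le j<N$ yields
$$
(1-\epsilon n^{\epsilon-1})\,h_{n,N}\le n^\epsilon-N^\epsilon P_{n,N}\le h_{n,N}.
$$
In particular $n^{-\epsilon}h_{n,N}\le1/(1-\epsilon)$. If $n/N\to x\in(0,1)$, then $P_{n,N}\le\exp(-(N-n)N^{-\epsilon})\to0$, so $n^{-\epsilon}h_{n,N}\to1$. This proves (4).

Now normalize the weights in (3). Suppressing the dependence on $N$, put
$$
a_n=N^{-1/2-\gamma}(1+d_nh_{n,N})\quad(m<n\le N),\qquad a_n=0\quad(n\le m).
$$
Let $f_N(x)=\sqrt N\,a_{\lceil Nx\rceil}$ for $0<x<1$. When $n=\lceil Nx\rceil>m$,
$$
f_N(x)=N^{-\gamma}+(n^\delta d_n)\,(n/N)^\gamma\,(n^{-\epsilon}h_{n,N}).
$$
By (4),
$$
0\le f_N(x)\le C\big(1+\log(1/x)\big),\qquad f_N(x)\to f(x):=\mathbf 1_{\{\gamma=0\}}+cx^\gamma L(x).
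$$
The formula $\int_0^1x^s\log^q(1/x)\,dx=q!/(1+s)^{q+1}$ shows that $\int_0^1f^2=\lambda$ in all four entries of the table. It also shows that the cube of the bound on $f_N$ is integrable. Dominated convergence therefore gives
$$
\sum_{n=1}^Na_n^2=\int_0^1f_N^2\,dx\to\lambda \tag{5}
$$
and, since $E\|\theta_n\|$ is bounded and tends to $0$,
$$
\sum_{n=1}^Na_n^2\big(a_n+E\|\theta_{n-1}\|\big)=\int_0^1f_N^2\Big(\frac{f_N}{\sqrt N}+E\|\theta_{\lceil Nx\rceil-1}\|\Big)dx\to0. \tag{6}
$$

### Step 3. The Gaussian limit

By (4), the term $S_m+h_{m,N}\theta_m$ in (3) is $O(\log N)$. It therefore suffices to find the limit law of $\sum_na_nD_n$.

Fix $t\in\mathbb R^k$, on which constants may now depend. Put $v=t^\top\Gamma(p)t\ge0$ and
$$
T_n=\sum_{l=1}^na_l\,t\cdot D_l,\qquad \varphi_n=E\,e^{\mathrm iT_n}.
$$
We use $|e^{\mathrm iy}-1-\mathrm iy+y^2/2|\le|y|^3$ for real $y$, and $|e^{-y}-1+y|\le y^{3/2}$ for $y\ge0$. Since $D_n$ is bounded and $\Gamma$ is Lipschitz on probability vectors,
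$$
\begin{aligned}
E\big[e^{\mathrm ia_nt\cdot D_n}\mid\mathcal F_{n-1}\big]
&=1-\tfrac12a_n^2\,t^\top\Gamma(\psi_{n-1})t+O(a_n^3)\\
&=e^{-a_n^2v/2}+O\big(a_n^3+a_n^2\|\theta_{n-1}\|\big),
\end{aligned}
$$
with deterministic implied constants. Multiply by $e^{\mathrm iT_{n-1}}$ and take expectations:
$$
\big|\varphi_n-e^{-a_n^2v/2}\varphi_{n-1}\big|\le Ca_n^2\big(a_n+E\|\theta_{n-1}\|\big).
$$
Since $\varphi_m=1$ and each factor $e^{-a_n^2v/2}$ is at most $1$, iteration gives
$$
\Big|\varphi_N-\exp\Big(-\frac v2\sum_{n=1}^Na_n^2\Big)\Big|\le C\sum_{n=1}^Na_n^2\big(a_n+E\|\theta_{n-1}\|\big).
$$
By (5) and (6), $\varphi_N\to e^{-\lambda v/2}$. Lévy's continuity theorem proves (ii).

### Step 4. Pearson's statistic

The statistic in (iii) is the squared Euclidean norm of $N^{-1/2-\gamma}\operatorname{diag}(p)^{-1/2}S_N$. By (ii), this vector converges in law to $\mathcal N(0,\lambda(I-uu^\top))$, where $u=(\sqrt{p_1},\dots,\sqrt{p_k})^\top$ is a unit vector. The matrix $I-uu^\top$ is an orthogonal projection of rank $k-1$, so the squared norm of the limit has law $\lambda\chi^2(k-1)$. This is the Gamma law with shape $(k-1)/2$ and rate $1/(2\lambda)$. The proof is complete. ∎

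## 4. Two remarks

Neither remark is needed for the theorem.

**Stable convergence.** The auxiliary results [1, Proposition 7.1 and Theorem 7.2] assert (ii) in the stable sense, that is, conditionally on any event of positive probability. Step 3 gives this too.

Write $Y_N=N^{-1/2-\gamma}S_N$. The index $m$ can be taken as large as we like. For a bounded $\mathcal F_m$-measurable $Z$, run Step 3 with $\varphi_n=E[Ze^{\mathrm iT_n}]$, so that $\varphi_m=E[Z]$. This gives
$$
E\big[Ze^{\mathrm it\cdot Y_N}\big]\to E[Z]\,e^{-\lambda v/2}.
$$
As $m$ varies, these $Z$ are dense in $L^1(\mathcal F_\infty)$, where $\mathcal F_\infty=\sigma(\xi_1,\xi_2,\dots)$. The limit therefore holds for $Z=\Pr(A\mid\mathcal F_\infty)$, for any event $A$. Since $Y_N$ is $\mathcal F_\infty$-measurable, it also holds for $Z=\mathbf 1_A$, as required.

**Every regime occurs.** Any positive sequences with $\epsilon_n+\delta_n\le1$ come from an urn. Given $b$ and $B_0$, define recursively
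$$
\frac1{r_{n+1}}=\frac{1-\epsilon_n-\delta_n}{r_n}+\frac{\epsilon_n}{|b|},\qquad
\beta_n=(1-\epsilon_n-\delta_n)\frac{r_{n+1}}{r_n},\qquad
\alpha_{n+1}=\delta_nr_{n+1}.
$$
Then $(1-\beta_n)|b|=\epsilon_nr_{n+1}$, and the new total mass $\beta_nr_n+(1-\beta_n)|b|+\alpha_{n+1}$ equals $r_{n+1}$. So every triple $(\epsilon,\delta,c)$ allowed in the theorem is realized.
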